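\documentclass[letterpaper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\mc}{\mathcal}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\title{A Short Proof of the Jacobian Criterion for Artin $v$-stacks}
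\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract.} Hamann extended the Jacobian criterion of Fargues--Scholze to quotients of smooth quasi-projective schemes over the Fargues--Fontaine curve by linear algebraic groups. We give a short proof of his theorem in full generality. It uses no linearization of line bundles, no Noetherian approximation, no estimates in period rings, and no passage to a cover of the base. Instead, we cover the image of a section by two affine opens and glue trivial vector bundles on them by an explicit matrix. This produces a quasi-projective chart through the section.

\tableofcontents

\section*{Acknowledgements}
The theorem proved here is due to Hamann \cite{Ham}, and the contribution of this note is a simpler route to it. The ideas borrowed from his paper and from elsewhere are listed in Remark \ref{rem:sources}.

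\section*{Notation and Conventions}
\begin{enumerate}
\item We fix two different primes $p$ and $\ell$. Our test objects are affinoid perfectoid spaces of characteristic $p$. They form the category $\Perf$, and those over a given $S$ form $\Perf_S$.

\item The algebraic Fargues--Fontaine curve of $S\in\Perf$ is denoted $X_S$. It is a quasi-compact separated $\Qp$-scheme on which $\mc O(1)$ is ample \cite[\S II.2.3]{FS}. Thus an $X_S$-scheme of finite type is quasi-projective over $X_S$ exactly when it has an ample line bundle. In such a scheme, every finite set of points lies in an affine open. We also write $\mc O(m)$ for the pullback of $\mc O(m)$ to any stack over $X_S$.

\item\label{conv:slopes} A geometric point is a map from $\Spa(F,F^+)$, with $F$ an algebraically closed perfectoid field. Its curve $X_F$ does not depend on $F^+$ and is an integral Dedekind scheme. Every vector bundle on $X_F$ is a sum of the bundles $\mc O(\lambda)$ of slope $\lambda\in\mathbb Q$, and $H^0(X_F,\mc O(\lambda))\neq0$ if and only if $\lambda\geq0$ \cite[Theorem~II.2.14, Proposition~II.2.5]{FS}. Slopes are unchanged by enlarging $F$. For a vector bundle on $X_T$, the locus in $T$ where all slopes are $>0$ is open \cite[Theorem~II.2.19]{FS}.

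\item An \emph{atlas} of a small $v$-stack $\mc M$ is a separated, cohomologically smooth surjection from a locally spatial diamond. One calls $\mc M$ \emph{Artin} if it has an atlas and its diagonal is representable in locally spatial diamonds. A map $h\colon\mc M\to S$ is then cohomologically smooth if some atlas is separated and cohomologically smooth over $S$. Its $\ell$-dimension is the locally constant function $d$ such that $Rh^!\Fl$ lies in homological degree $2d$ \cite[\S IV.1]{FS}.

\item\label{conv:diamonds} We need the following general facts from \cite{Sch}. Fiber products of locally spatial diamonds are locally spatial (Corollary~11.29). For a separated map $\pi$, representability in locally spatial diamonds and cohomological smoothness can be tested on the pullbacks to all objects of $\Perf$ (Proposition~13.4 and \S23). If $\pi$ has these properties, it is universally open (Proposition~23.11), so it is a surjection of $v$-stacks once every geometric point lifts (Lemma~12.11). Also $R\pi^!\simeq R\pi^!\Fl\otimes\pi^*$, compatibly with base change (Proposition~23.12). Hence $\ell$-dimensions can be computed on fibers, and they add under composition.
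\end{enumerate}

\section{Introduction}
Many of the moduli spaces in the work of Fargues and Scholze \cite{FS} parametrize sections of a scheme or a stack over the Fargues--Fontaine curve. The Jacobian criterion deduces the smoothness of such a space from a condition on slopes.

\begin{definition}
Let $S\in\Perf$ and let $\mc Y$ be an algebraic stack over $X_S$. Its \emph{stack of sections} $\mc M_{\mc Y}$ assigns to $T\in\Perf_S$ the groupoid of $X_S$-morphisms $X_T\to\mc Y$.
\end{definition}

\begin{definition}
A coherent sheaf on $X_F$ is \emph{positive} if all slopes of its torsion-free quotient are $>0$. In particular, torsion sheaves are positive. Suppose that $\mc Y\to X_S$ is smooth, with tangent complex $T^*_{\mc Y/X_S}$. Then $\mc M^{\sm}_{\mc Y}\subset\mc M_{\mc Y}$ consists of the families all of whose geometric points $s\colon X_F\to\mc Y$ have positive cohomology sheaf $H^0(Ls^*T^*_{\mc Y/X_S})$.
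\end{definition}

The top cohomology sheaf of a complex commutes with pullback, so this agrees with \cite[Definition~1.5]{Ham}. For a scheme $Y$, the condition is that the vector bundle $s^*T_{Y/X_S}$ be positive. Like Hamann, we start from the following theorem of Fargues and Scholze, transported from the adic to the algebraic curve by GAGA \cite[Proposition~II.2.7]{FS}.

\begin{theorem}[{\cite[Theorem~IV.4.2]{FS}}]\label{thm:FS}
Let $S\in\Perf$ and let $Y$ be a smooth quasi-projective $X_S$-scheme. Then $\mc M_Y$ is a locally spatial diamond, compactifiable (in particular separated) over $S$. Its open subspace $\mc M_Y^{\sm}$ is cohomologically smooth over $S$, of $\ell$-dimension $\deg(s^*T_{Y/X_S})$ at a geometric point $s\colon X_F\to Y$.
\end{theorem}

Our goal is the version for quotient stacks.

\begin{theorem}[{\cite[Theorem~1.8]{Ham}}]\label{thm:main}
Let $S\in\Perf$, and let a linear algebraic group $H/\Qp$ act on a smooth quasi-projective $X_S$-scheme $Z$. Put $\mc X=[Z/H]$ and $\mc M=\mc M_{\mc X}$.
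\begin{enumerate}
\item $\mc M$ is an Artin $v$-stack.
\item $\mc M^{\sm}$ is open in $\mc M$ and cohomologically smooth over $S$.
\item Near a geometric point $s\colon X_F\to\mc X$ of $\mc M^{\sm}$, the $\ell$-dimension of $\mc M^{\sm}\to S$ is
\[
\deg H^0(Ls^*T^*_{\mc X/X_S})-\deg H^{-1}(Ls^*T^*_{\mc X/X_S}).
\]
\end{enumerate}
\end{theorem}

To deduce this from Theorem \ref{thm:FS}, one needs enough quasi-projective schemes mapping smoothly to $\mc X$. The obvious candidates are fibrations in twisted forms of $Z$. They are quasi-projective if $Z$ has an $H$-linearized ample line bundle, but linearizations need not exist on non-normal schemes (see \cite{Bri}). This is the main difficulty.

The only earlier complete proof we know is the one in the revised version of \cite{Ham}, which corrects the published argument. It uses estimates in Robba rings to show that the curve over a product of points is a limit of normal varieties. It combines this with Noetherian approximation and a study of sections of finite $X_S$-schemes to build a pro-\'etale cover of $S$. Over that cover it applies results on quasi-projectivity and linearization for normal varieties, and finally it descends the conclusion to $S$.

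We avoid all of these steps by treating one section at a time.

\begin{definition}
A \emph{chart} of $\mc X$ is a smooth $X_S$-morphism $Y\to\mc X$ from a quasi-projective $X_S$-scheme. Let $\mc Y'\to\mc Y$ be a smooth representable morphism. A lift $\tilde s\colon X_F\to\mc Y'$ of a map $s\colon X_F\to\mc Y$ is \emph{positive} if the vector bundle $\tilde s^*T_{\mc Y'/\mc Y}$ is positive.
\end{definition}

\begin{proposition}\label{prop:charts}
Every geometric point $s\colon X_F\to\mc X$ of $\mc M$ has a positive lift to some chart.
\end{proposition}

Here is the idea. We first lift $s$ to one of the obvious candidates $W$. We do not know that $W$ is quasi-projective, but it is easy to see that each finite subset of $W$ lies in an affine open. As $X_F$ has dimension one, its image then lies in a union $W_1\cup W_2$ of \emph{two} affine opens. On such a union any invertible matrix on the overlap defines a vector bundle, with no cocycle condition to check. Explicit matrices give a bundle whose total space has a large quasi-projective open subset, and a second lift moves the section into this subset.

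\begin{remark}\label{rem:sources}
The use of surjections from $\mc O(-m)^{\oplus r}$ comes from \cite[Example~IV.4.7]{FS} and \cite[\S4.1]{Ham}. The comparison of smooth loci and the dimension count in \S\ref{subsec:proof} follow \cite[\S4.1]{Ham}. The bundles in Lemma \ref{lem:two} are an explicit instance of the resolution property for a separated union of two affines, which is contained in the work of Mathur and Schr\"oer \cite{MS}. Passing from such bundles to ampleness on a total space is the mechanism behind Jouanolou's trick \cite{Jou} and the theorem of Totaro and Gross \cite{Tot,Gro}. The translation argument in Lemma \ref{lem:finite} is the classical proof of local isotriviality \cite{Ser}. What is new is the use of two affine opens to bypass linearization. We prove everything we need from the sources in this remark, and we assume no result of \cite{Ham}.
\end{remark}

In \S\ref{sec:review} we collect preliminaries on tangent complexes and stacks of sections. In \S\ref{sec:criterion} we deduce Theorem \ref{thm:main} from Proposition \ref{prop:charts}. That proposition is proved in \S\ref{sec:gluing} by elementary algebraic geometry. The notation of Theorem \ref{thm:main} is kept throughout.

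\section{Review of Tangent Complexes and Stacks of Sections}\label{sec:review}
\subsection{The Tangent Complex and Positivity}
Let $Y\to\mc X$ be a chart. Then $Y$ is smooth over $X_S$. If $\tilde s\colon X_F\to Y$ lifts $s\colon X_F\to\mc X$, the dual of the transitivity triangle of cotangent complexes \cite[Theorem~8.1]{Ols} gives
\begin{equation}\label{eq:tangent}
Ls^*T^*_{\mc X/X_S}\simeq\{\tilde s^*T_{Y/\mc X}\longrightarrow\tilde s^*T_{Y/X_S}\},
\end{equation}
a complex of vector bundles in degrees $-1$ and $0$. We use nothing else about tangent complexes.

\begin{lemma}\label{lem:positive}
Let $d\colon A\to B$ be a map of vector bundles on $X_F$, with $A$ positive. Then $B$ is positive if and only if $\Coker(d)$ is positive.
\end{lemma}
\begin{proof}
By Convention (\ref{conv:slopes}), a coherent sheaf $\mc G$ is positive if and only if $\Hom(\mc G,\mc O)=0$. Since $\Hom(A,\mc O)=0$, we have $\Hom(\Coker(d),\mc O)=\Hom(B,\mc O)$.
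\end{proof}

\subsection{The Stack of Sections}
A map from an $X_S$-scheme to $\mc X$ is a pair $(P,z)$, where $P$ is an $H$-torsor and $z$ is a section of the algebraic space $P\times^HZ$.

\begin{remark}\label{rem:descent}
That $\mc M$ satisfies $v$-descent is part of the set-up in \cite{Ham}. For completeness, here is a justification. Vector bundles and perfect complexes on the adic curve satisfy $v$-descent (\cite[Proposition~19.5.3]{SW}, \cite[Proposition~2.4]{AL}). Over an affinoid $T$, every perfect complex on the adic curve is a bounded complex of vector bundles \cite[Proposition~2.6]{AL}. So GAGA for vector bundles and their cohomology transfers both descent statements to $X_T$. In particular, exactness of a sequence of vector bundles is $v$-local. Hence $P$, viewed as an exact tensor functor, descends. For any quasi-compact quasi-separated algebraic space $V$, maps $X_T\to V$ are the same as exact symmetric monoidal functors $D_{\mathrm{perf}}(V)\to D_{\mathrm{perf}}(X_T)$ \cite[Theorem~1.5]{Bha}. Such maps therefore descend, and so does $z$.
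\end{remark}

\begin{lemma}\label{lem:diagonal}
The diagonal of $\mc X\to X_S$ is affine, and the diagonal of $\mc M$ is representable in locally spatial diamonds.
\end{lemma}
\begin{proof}
Let $(P,z)$ and $(P',z')$ be two points of $\mc X$ over an $X_S$-scheme $C$. The scheme $J=\mathrm{Isom}_H(P,P')$ is smooth and affine over $C$. The isomorphisms carrying $z$ to $z'$ form a closed subscheme $I\subset J$ with ideal of finite type, because $P'\times^HZ\to C$ is separated and of finite type. This proves the first claim.

Now take $C=X_T$. As $\mc O(1)$ is ample on $J$, the subscheme $I$ is the zero scheme of a section of some $\mc O(k)^{\oplus N}$. Writing $V\to X_T$ for the total space of this bundle, we get $\mc M_I=\mc M_J\times_{\mc M_V}T$. By Theorem \ref{thm:FS} for $J$ and $V$, this is a locally spatial diamond separated over $T$. Thus $\mc M\to\mc M\times_S\mc M$ is representable in locally spatial diamonds. So is $\mc M\times_S\mc M\to\mc M\times\mc M$, which is a base change of the diagonal of $S$.
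\end{proof}

\section{The Jacobian Criterion for Quotient Stacks}\label{sec:criterion}
\subsection{Proof of the Main Theorem}\label{subsec:proof}
Granting Proposition \ref{prop:charts}, we apply Theorem \ref{thm:FS} twice: first to the fibers of a chart over $\mc X$, and then to the chart itself.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a chart $Y\to\mc X$, let $\mc U_Y\subset\mc M_Y$ be the open locus where the pullback of $T_{Y/\mc X}$ is positive. Charts are of finite type over $X_S$, so their isomorphism classes form a set. Taking one from each class, we obtain a map
\[
\pi\colon\mc U=\bigsqcup_Y\mc U_Y\longrightarrow\mc M .
\]
By Theorem \ref{thm:FS}, $\mc U$ is a locally spatial diamond, separated over $S$.

(1) Let $T\in\Perf_S$ map to $\mc M$ by a section $X_T\to\mc X$, and put $Y_T=Y\times_{\mc X}X_T$. This is smooth over $X_T$. By Lemma \ref{lem:diagonal} it is affine over $Y\times_{X_S}X_T$, hence quasi-projective over $X_T$. Its relative tangent bundle is the pullback of $T_{Y/\mc X}$, so
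\begin{equation}\label{eq:fiber}
\mc U_Y\times_{\mc M}T=\mc M^{\sm}_{Y_T}.
\end{equation}
By Theorem \ref{thm:FS}, $\mc U\times_{\mc M}T$ is therefore a locally spatial diamond, separated and cohomologically smooth over $T$. Every geometric point of $T$ lifts to it, by Proposition \ref{prop:charts}. Convention (\ref{conv:diamonds}) now shows that $\pi$ is surjective and representable in locally spatial diamonds, so that $\mc M$ is small, and that $\pi$ is an atlas. Together with Lemma \ref{lem:diagonal}, this proves that $\mc M$ is Artin.

(2) Let $\tilde s$ be a geometric point of $\mc U_Y$, with image $s$ in $\mc M$. Write $d\colon A\to B$ for the complex \eqref{eq:tangent}. Here $A$ is positive, by the definition of $\mc U_Y$. So Lemma \ref{lem:positive} says that $s$ lies in $\mc M^{\sm}$ if and only if $\tilde s$ lies in $\mc M_Y^{\sm}$. In other words,
\begin{equation}\label{eq:preimage}
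\pi^{-1}(\mc M^{\sm})=\bigsqcup_Y\,(\mc U_Y\cap\mc M_Y^{\sm}).
\end{equation}
Positivity is unaffected by enlarging $F$, so $\mc M^{\sm}$ is the substack defined by a subset of $|\mc M|$. This subset is open, because \eqref{eq:preimage} is open in $\mc U$ and $\pi$ is open and surjective. Thus \eqref{eq:preimage} is an atlas of $\mc M^{\sm}$. It is separated and cohomologically smooth over $S$ by Theorem \ref{thm:FS}, which proves (2).

(3) Lift $s$ to a point $\tilde s$ of some $\mc U_Y$, and keep the notation $d\colon A\to B$. By Theorem \ref{thm:FS}, the space \eqref{eq:preimage} has $\ell$-dimension $\deg B$ over $S$ at $\tilde s$. By the same theorem and \eqref{eq:fiber}, the map $\pi$ has $\ell$-dimension $\deg A$ at $\tilde s$. The $\ell$-dimension of $\mc M^{\sm}\to S$ at $s$, and hence near $s$, is therefore
\[
\deg B-\deg A=\deg\Coker(d)-\deg\Ker(d).\qedhere
\]
\end{proof}

\subsection{An Application}
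The simplest case of the theorem already covers the stacks $\Bun_G$ and $\Bun_P$ considered in \cite[\S4.2]{Ham}.

\begin{corollary}
For any linear algebraic group $H/\Qp$, the stack $\Bun_H\times S$ of $H$-torsors on the curve is an Artin $v$-stack, cohomologically smooth over $S$. Its $\ell$-dimension at a torsor $P$ on $X_F$ is $-\deg(P\times^H\mathrm{Lie}(H))$.
\end{corollary}
\begin{proof}
Take $Z=X_S$. The tangent complex at $P$ is $(P\times^H\mathrm{Lie}(H))[1]$, whose $H^0$ is zero.
\end{proof}

\section{A Gluing Argument}\label{sec:gluing}
It remains to prove Proposition \ref{prop:charts}. The chart will come from applying the following construction twice.

\begin{definition}
Let $\mc E$ be a vector bundle on an algebraic stack $\mc Y$ over $X_S$, and let $m,r\geq1$. The total space of $\mc E(m)^{\oplus r}$ carries tautological sections $e_1,\dots,e_r$ of the pullback of $\mc E(m)$. We write $\St_{m,r}(\mc E)$ for the open locus where they generate it.
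\end{definition}

The map $\St_{m,r}(\mc E)\to\mc Y$ is representable, smooth and quasi-compact. Its relative tangent bundle is the pullback of $\mc E(m)^{\oplus r}$.

\begin{lemma}\label{lem:lift}
Every geometric point $s\colon X_F\to\mc Y$ of $\mc M_{\mc Y}$ has a positive lift to $\St_{m,r}(\mc E)$ for some $m,r\geq1$.
\end{lemma}
\begin{proof}
For large $m$, the bundle $s^*\mc E(m)$ is positive and is generated by finitely many global sections. A choice of $r$ such generators is a positive lift.
\end{proof}

The first application produces a scheme with many affine opens. Fix a closed embedding $H\subset\GL_n$, and let $\mc E_H$ be the resulting vector bundle of rank $n$ on $\mc X=[Z/H]$.

\begin{lemma}\label{lem:finite}
Let $m\geq1$ and $r\geq n$. Then $W=\St_{m,r}(\mc E_H)$ is a separated scheme, and every finite subset of $W$ lies in an affine open.
\end{lemma}
\begin{proof}
It suffices to show that each finite set $\Sigma\subset|W|$ lies in an open substack $V$ that is an affine scheme. Indeed, $W$ is then a scheme. The products $V\times V$ cover $W\times W$ and the diagonal is closed in each of them, so $W$ is separated.

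The image of $\Sigma$ in $X_S$ lies in an affine open $X'$. Line bundles on semilocal rings are trivial, so after shrinking $X'$ around this image we may trivialize $\mc O(1)$ on it. Let $Z'$ and $W'$ be the restrictions of $Z$ and $W$ to $X'$. Then
\[
W'=[(Z'\times_{\Qp}U)/H],
\]
where $U$ is the $\Qp$-variety of $n\times r$ matrices of rank $n$. Here $H$ acts diagonally, and its action on $U$ by left multiplication is free. Right multiplication by $\GL_r$ commutes with $H$ and is transitive on $U$. So $Q=H\backslash U$ is a homogeneous space of $\GL_r$, in particular an integral variety. The projection $q\colon W'\to Q$ is $\GL_r$-equivariant, and $W'\times_QU=Z'\times_{\Qp}U$.

The generic fiber of $U\to Q$ has a point over a finite Galois extension of the function field of $Q$, say with group $\Gamma$. Spreading out gives a nonempty affine open $Q_0\subset Q$, a $\Gamma$-torsor $Q_1\to Q_0$, and a $Q$-morphism $Q_1\to U$. Thus we have a $\Gamma$-torsor
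\begin{equation}\label{eq:galois}
Z'\times_{\Qp}Q_1\simeq W'\times_QQ_1\longrightarrow q^{-1}(Q_0).
\end{equation}

We may assume that $q(\Sigma)\subset Q_0$. To see this, represent the points of $q(\Sigma)$ by $x_1,\dots,x_k\in Q(K)$ for a single field $K\supset\Qp$. By transitivity, each condition $x_i\gamma\in Q_0$ on $\gamma$ defines a nonempty open subset of $\GL_{r,K}$. As $\Qp$ is infinite, their intersection contains some $\gamma\in\GL_r(\Qp)$. This element acts on $W'$ by an automorphism, and we replace $\Sigma$ by $\Sigma\gamma$.

The preimage of $\Sigma$ under \eqref{eq:galois} is finite and $\Gamma$-stable. It lies in an affine open, since $Z'\times_{\Qp}Q_1$ is quasi-projective over $X'$. The intersection of the $\Gamma$-translates of this open is a $\Gamma$-stable affine open $\Spec R$ that still contains the preimage. As $\Gamma$ acts freely, the image of $\Spec R$ in $W'$ is the affine scheme $\Spec R^\Gamma$. It is open and contains $\Sigma$.
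\end{proof}

The second application produces an ample line bundle.

\begin{lemma}\label{lem:two}
Let $W$ be a separated $X_S$-scheme that is the union of two affine opens $W_1$ and $W_2$. There is a vector bundle $\mc F$ on $W$ such that $\mc O(m)$ is ample on $\St_{m,r}(\mc F)$ for all $m,r\geq1$.
\end{lemma}
\begin{proof}
For $i=1,2$, we first construct a vector bundle $\mc F_i$ and a linear form $\lambda_i\colon\mc F_i\to\mc O_W$ such that
\begin{equation}\label{eq:form}
\lambda_i\text{ is nonzero on the fiber at }w\quad\Longleftrightarrow\quad w\in W_i.
\end{equation}
By symmetry, take $i=1$. The overlap $W_{12}=W_1\cap W_2$ is affine. So it is a finite union of principal opens $D(a_1),\dots,D(a_k)$ of $W_2$, and the $a_j$ generate the unit ideal of $\mc O(W_{12})$. Let $a$ be the row $(a_1,\dots,a_k)$, and choose a column $b\in\mc O(W_{12})^k$ with $ab=1$. The block matrix
\[
g=\begin{pmatrix}0&a\\ b&\mathrm{Id}_k\end{pmatrix}
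\]
over $\mc O(W_{12})$ has determinant $-ab=-1$. Use it to glue trivial bundles of rank $k+1$ on $W_1$ and $W_2$ to a bundle $\mc F_1$. Its local sections are the pairs of columns $(v_1,v_2)$ with $v_1=gv_2$ on the overlap. Since the first row of $g$ is $(0,a)$, the formulas
\[
\lambda_1=(1,0,\dots,0)\,v_1\ \text{ on }W_1,\qquad\lambda_1=(0,a_1,\dots,a_k)\,v_2\ \text{ on }W_2
\]
agree on $W_{12}$. The first form is nowhere zero, and the second is zero exactly at the points of $W_2\setminus W_1$. This gives \eqref{eq:form}.

Put $\mc F=\mc F_1\oplus\mc F_2$, and view both $\lambda_i$ as forms on $\mc F$. Let $\rho\colon V\to W$ be the total space of $\mc F(m)^{\oplus r}$. Consider the sections
\[
t_{ij}=\lambda_i(e_j)\in H^0(V,\mc O(m)),\qquad i=1,2,\quad j=1,\dots,r.
\]
By \eqref{eq:form}, the nonvanishing locus $V_{ij}$ of $t_{ij}$ is contained in the affine scheme $\rho^{-1}(W_i)$. On an affine scheme, the nonvanishing locus of a section of a line bundle is affine. So each $V_{ij}$ is affine, and $\mc O(m)$ is ample on $\bigcup V_{ij}$ by the definition of ampleness.

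Finally, at a point of $\St_{m,r}(\mc F)$ over $W_i$, the $e_j$ span the fiber and $\lambda_i$ is nonzero on it. Hence some $t_{ij}$ is nonzero there. Thus $\St_{m,r}(\mc F)$ is a quasi-compact open subscheme of $\bigcup V_{ij}$, and $\mc O(m)$ is ample on it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:charts}]
By Lemma \ref{lem:lift}, $s$ has a positive lift $s'$ to some $W=\St_{m,r}(\mc E_H)$, and necessarily $r\geq n$. By Lemma \ref{lem:finite}, $W$ is a separated scheme. Choose an affine open $W_1\subset W$ containing the image of the generic point of $X_F$. As $X_F$ is an integral Dedekind scheme, only finitely many of its points map outside $W_1$. By Lemma \ref{lem:finite} again, their images lie in one affine open $W_2$. So $s'$ factors through $W_1\cup W_2$.

Let $\mc F$ be the bundle on $W_1\cup W_2$ given by Lemma \ref{lem:two}. By Lemma \ref{lem:lift}, $s'$ has a positive lift $\tilde s$ to some $Y=\St_{m',r'}(\mc F)$. The maps $Y\to W\to\mc X\to X_S$ are smooth, and $Y$ is a quasi-compact scheme with an ample line bundle. So $Y\to\mc X$ is a chart. In the exact sequence
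\[
0\longrightarrow\tilde s^*T_{Y/W}\longrightarrow\tilde s^*T_{Y/\mc X}\longrightarrow (s')^*T_{W/\mc X}\longrightarrow0,
\]
the outer terms are positive. By Lemma \ref{lem:positive} the middle term is positive too, so $\tilde s$ is a positive lift of $s$.
\end{proof}

\begin{remark}
No ample line bundle on $Z$ was chosen. Quasi-projectivity served only to ensure that $Z$ is quasi-compact and that its finite subsets lie in affine opens, which implies separatedness. Theorem \ref{thm:main} therefore holds, with the same proof, for every smooth $X_S$-scheme $Z$ with an $H$-action that has these two properties.
\end{remark}

\end{document}
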